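\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ms}{\mathsf{m}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Convergence for the RPME in $\R^N$]{Convergence of Solutions of the Porous Medium Equation with Reactions in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We study bounded solutions of $u_t=\Delta u^m+f(u)$ in $\R^N$, $m>1$, with nonnegative compactly supported initial data. We prove that each of them converges to a single stationary solution, provided that certain zeros of $f$ are nondegenerate. The data need no symmetry, and the ground states need not be unique, isolated or nondegenerate. The limit is a constant, a positive radial ground state, or a finite sum of compactly supported ones. For $N=1$ we prove convergence for every locally Lipschitz $f$ with $f(0)=0$, and for radial data under a sign condition at $0$. For bistable $f$, the threshold between vanishing and spreading is shown to be sharp when the data have connected positivity sets, and not sharp in general.

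\tableofcontents

\section{Introduction}

The large time behavior of the reaction diffusion equation
$$u_t=\Delta u+f(u),\qquad x\in\R^N,\ t>0,$$
with nonnegative compactly supported data has a long history. Aronson and Weinberger \cite{AW} gave conditions for spreading and for vanishing. For $N=1$, Zlato\v{s} \cite{Zl} found a sharp threshold between the two, and Du and Matano \cite{DM} proved that every bounded solution converges to a stationary one. Their main tool, the zero number, is not available for nonradial solutions when $N\ge2$. In that case Busca, Jendoubi and Pol\'a\v{c}ik \cite{BJP} proved convergence of solutions that decay at infinity when $f'(0)<0$. Du and Pol\'a\v{c}ik \cite{DP} treated all bounded solutions, under a nondegeneracy condition on certain zeros of $f$.

We consider the porous medium equation with a reaction (RPME), where $m>1$:
\begin{equation}\tag{CP}
u_t=\Delta u^m+f(u)\ \ \mbox{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=u_0 .
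\end{equation}
Lou and Zhou \cite[Theorem 1.1]{LZ} proved a general convergence theorem for $N=1$. They assumed that $f\in C^2$, that $f<0$ on $(1,\infty)$, and that $u_0$ is continuous and positive exactly on finitely many bounded intervals. Zhou \cite{Zh} recently treated radial solutions with a combustion reaction for $N\ge2$. For nonradial solutions, G\'arriz \cite{Ga} gave conditions for spreading and vanishing. Cort\'azar, del Pino and Elgueta \cite{CDE} proved convergence for the particular reaction $u^m-u/(m-1)$, whose ground state is unique. Feireisl and Simondon \cite{FS} proved convergence for a Dirichlet problem with a class of analytic reactions.

Our aim is a general convergence theorem in $\R^N$ without symmetry. The degeneracy creates a difficulty that is absent for $m=1$. A limit may consist of several compactly supported ground states. They may have different shapes, touch one another, and belong to continua of ground states. We assume throughout:
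\begin{itemize}
\item[(F)] $f$ is locally Lipschitz on $[0,\infty)$ and $f(0)=0$;
\item[(I)] $u_0\in L^\infty(\R^N)$, $u_0\ge0$, $u_0\not\equiv0$, and ${\rm spt}\,u_0\subset B_b$ for some $b>0$.
\end{itemize}
Solutions are understood in the very weak sense. A {\it bump of radius} $R\in(0,\infty]$ is a stationary solution $U(|x|)$ in $\R^N$ with $U>0>U'$ on $(0,R)$ and $U=0$ on $[R,\infty)$. Following \cite{LZ}, we distinguish two kinds of ground states.

\noindent$\bullet$ {\bf Type I}: $U(|x-z|)$, where $U$ is a bump of infinite radius.

\noindent$\bullet$ {\bf Type II}: $\sum_{i=1}^kU_i(|x-z_i|)$, where the $U_i$ are bumps of finite radii $R_i$ and the open balls $B_{R_i}(z_i)$ are disjoint.

The zeros of $f$ that matter are those in
$$\Gamma:=\Big\{\gamma\ge0\ \Big|\ f(\gamma)=0,\ \int_s^\gamma r^{m-1}f(r)\,dr\ge0\mbox{ for all }s\in[0,\gamma]\Big\}.$$

\begin{thm}[General convergence theorem]\label{thm:main}
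Assume {\rm (F)}, {\rm (I)} and one of the following:
\begin{enumerate}[{\rm (a)}]
\item $N=1$;
\item $N\ge2$, $u_0$ is radial, and $f\ge0$ or $f\le0$ on some interval $(0,\delta)$;
\item $N\ge2$, $f\in C^1([0,\infty))$, and $f'(\gamma)\ne0$ for all $\gamma\in\Gamma$.
\end{enumerate}
Then a bounded global solution of {\rm (CP)} converges as $t\to\infty$, locally uniformly in $\R^N$, to a zero of $f$ or to a ground state of Type I or II. The centers of the bumps lie in the convex hull of ${\rm spt}\,u_0$.
\end{thm}

The convergence is in $C^2_{loc}$ where the limit is positive. Case (a) contains \cite[Theorem 1.1]{LZ}. Case (b) contains the convergence statement of \cite{Zh}, though not its threshold results. The main case is (c), a condition of the same kind as in \cite{DP}. It holds whenever the zeros of $f$ are simple, and it imposes nothing on the ground states.

For a given solution, only one zero has to be nondegenerate. Define the {\it level at infinity} of $u$ by
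\begin{equation}\label{gamma}
\gamma:=\lim_{r\to\infty}\ \sup\{u(x,t)\mid |x|\ge r,\ t>0\}.
\end{equation}

\begin{thm}\label{thm:level}
Assume {\rm (F)}, {\rm (I)}, $N\ge2$ and $f\in C^1([0,\infty))$. Let $u$ be a bounded global solution. Then $\gamma\in\Gamma$ and $f'(\gamma)\le0$. If $f'(\gamma)<0$, the following hold.
\begin{enumerate}[{\rm (i)}]
\item When $\gamma=0$, the supports of $u(\cdot,t)$ stay in a fixed ball, and $u$ converges uniformly to $0$ or to a Type II ground state. The curve $t\mapsto u(\cdot,t)$, $t\ge1$, has finite length in $L^1(\R^N)$.
\item When $\gamma>0$, $u$ converges to $\gamma$ or to a Type I ground state with $U(\infty)=\gamma$. The convergence is uniform in $\{|x|\le ct\}$ for some $c>0$.
\end{enumerate}
\end{thm}

We apply these results to a bistable $f\in C^1$. This means that, for some $\theta\in(0,1)$,
\begin{equation}\label{bi}
\begin{gathered}
f(0)=0,\qquad f<0\mbox{ in }(0,\theta)\cup(1,\infty),\qquad f>0\mbox{ in }(\theta,1),\\
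f'(0)<0,\qquad f'(1)<0,\qquad \int_0^1r^{m-1}f(r)\,dr>0 .
\end{gathered}
\end{equation}
Let $\phi_\sigma$ $(\sigma>0)$ be continuous functions satisfying (I), with $b$ depending on $\sigma$. Assume that $\sigma\mapsto\phi_\sigma$ is continuous into $L^\infty$, that $\phi_{\sigma_1}\le,\not\equiv\phi_{\sigma_2}$ for $\sigma_1<\sigma_2$, and that $\|\phi_\sigma\|_\infty\to0$ as $\sigma\to0$. Let $u_\sigma$ be the corresponding solutions.

\begin{thm}\label{thm:bi}
Let $N\ge1$ and assume \eqref{bi}. There are $0<\sigma_*\le\sigma^*\le\infty$ such that:
\begin{enumerate}[{\rm (i)}]
\item $u_\sigma\to0$ uniformly if $\sigma<\sigma_*$;
\item $u_\sigma\to1$ locally uniformly if $\sigma>\sigma^*$;
\item $u_\sigma$ converges uniformly to a Type II ground state if $\sigma_*\le\sigma\le\sigma^*$.
\end{enumerate}
If every set $\{\phi_\sigma>0\}$ is connected, then $\sigma_*=\sigma^*$. Without connectedness, $\sigma_*<\sigma^*$ can occur.
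\end{thm}

For $N=1$ the trichotomy is \cite[Theorem 1.6]{LZ}. The last two assertions answer the question of sharpness raised in \cite[Remark 6.4]{LZ}.

\begin{rem}\rm
We do not know whether convergence holds for $N\ge2$ under (F) and (I) alone. Theorem \ref{thm:level} shows that, for $f\in C^1$, it can fail only if $f'(\gamma)=0$ at the level \eqref{gamma}. In particular, nonradial transition solutions of the combustion equation are not covered.
\end{rem}

The proof of Theorem \ref{thm:level} has three main features.
\begin{itemize}
\item[(1)] We normalize $u_t$ by a polynomially weighted time average of its $L^1$ norm. In the limit it only translates the bumps and changes their heights. Neither a spectral gap nor regularity of the free boundary is needed.
\item[(2)] A Pohozaev identity shows that touching bumps attract each other. This bounds the distance traveled by the centers.
\item[(3)] When the centers are at rest, the height of a bump determines the velocity of that height. This bounds the variation of the heights.
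\end{itemize}

Section 2 collects preliminary facts. Section 3 proves cases (a) and (b) of Theorem \ref{thm:main}. Section 4 studies the level at infinity and the $\omega$-limit set. Section 5 proves Theorem \ref{thm:level}, and hence case (c). Section 6 treats the bistable equation.

\medskip
We use the following notation.
\begin{itemize}
\item $w=u^m$, $\beta(w)=w^{1/m}$, $g(w)=f(\beta(w))$ and $G(w)=\int_0^wg$. The equation reads $\beta(w)_t=\Delta w+g(w)$.
\item We also call $W=U^m$ a bump. Its {\it height} is $W(0)$.
\item $\omega$ is the set of locally uniform limits of $w(\cdot,t_n)$ with $t_n\to\infty$.
\item $A\asymp B$ means that $A/B$ lies between two positive constants.
\end{itemize}

\section{Preliminaries}

\subsection{Well-posedness and a priori estimates}
Since $u$ is bounded, we may change $f$ at large values so that it is bounded and has a global Lipschitz constant $K$. We use the following standard facts; see \cite{ACP,DB,Sa,V}.

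\begin{itemize}
\item[(P1)] The solution is unique and the comparison principle holds. The support is bounded on bounded time intervals. For $t\ge\tau>0$, $u$ has a modulus of continuity depending only on $\tau,N,m,K$ and $\sup u$. It is classical where it is positive. Hence $\omega$ is nonempty, compact and connected.
\item[(P2)] The solutions $u^\ep$ with data $u_0+\ep$ are positive and classical, and they decrease to $u$ as $\ep\downarrow0$. By the strong maximum principle, $u^\ep>u$ for $t>0$.
\item[(P3)] Two solutions satisfy, in the sense of distributions,
$$\partial_t|u-\tilde u|\le\Delta|w-\tilde w|+{\rm sgn}(u-\tilde u)\,(f(u)-f(\tilde u)).$$
\item[(P4)] If the supports stay in a fixed ball, the energy $\int(\frac12|\nabla w|^2-G(w))$ gives $\partial_tu^{(m+1)/2}\in L^2(\R^N\times(1,\infty))$. Then all elements of $\omega$ are stationary.
\end{itemize}

The next estimate is of B\'enilan--Crandall type \cite{BC}.

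\begin{lem}\label{lem:BC}
We have $u_t\ge-k(t)u$, where $(m-1)k(t)=t^{-1}+(m+1)K$. Consequently the sets $\{u(\cdot,t)>0\}$ increase with $t$, and
$$\|u(t+\tau)-u(t)\|_{L^1}\le C\int_t^{t+\tau}\|u(s)\|_{L^1}\,ds\qquad(t\ge1,\ \tau>0).$$
\end{lem}

\begin{proof}
For positive solutions with smooth data, $y=u_t+ku$ is positive for small $t$, and
$$y_t-\Delta(mu^{m-1}y)-f'(u)y+(m-1)ky=u\big[k'+(m-1)k^2+k(mf(u)/u-f'(u))\big]\ge0 .$$
So $y\ge0$, and the general case follows by approximation. For the last assertion use $|u_t|\le u_t+2ku$ and $\frac d{dt}\int u\le K\int u$.
\end{proof}

\subsection{Monotonicity outside the initial support}
Let $\Sigma$ be a half-space containing ${\rm spt}\,u_0$. Comparing $u$ with its mirror image shows that $u$ is at least as large at a point of $\Sigma$ as at the mirror point (cf.\ \cite{DM,DP}). Hence $u$ is nonincreasing along rays from the origin outside $B_b$, and
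\begin{equation}\label{cone}
u(x,t)\ge u(y,t)\qquad\mbox{if }|y|\ge|x|+2b .
\end{equation}
For the same reason, the strict local maxima of any element of $\omega$ lie in the convex hull of ${\rm spt}\,u_0$. This will give the last assertion of Theorem \ref{thm:main}. Put $P:=\bigcup_{t>0}\{u(\cdot,t)>0\}$. By \eqref{cone}, either $P$ is bounded or $P=\R^N$.

We often use the following barrier. Suppose that $g(s_0)=0$ and $G<G(s_0)$ on $(s_0,s_1]$. Let $\Phi$ solve
\begin{equation}\label{Phi}
\Phi'=-\sqrt{2(G(s_0)-G(\Phi))},\qquad\Phi(0)=s_1,
\end{equation}
continued by $s_0$ if it reaches that value. Then $\Phi(\infty)=s_0$, and $\Phi(|x|-\varrho)$ is a stationary supersolution in $\{|x|>\varrho\}$. If $s_0=0$ and $f'(0)<0$, then $-G(s)\asymp s^{1+1/m}$, so $\Phi$ reaches $0$ at a finite distance.

\subsection{Stationary solutions}
A bounded stationary solution $W$ is of class $C^2$. A bump is determined by its height, and $W''(0)<0<g(W(0))$, by uniqueness for the radial ODE.

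Let $W$ be a bump of radius $R<\infty$, with inverse function $r(s)$. If $g\le0$ near $0$, multiply the equation by $r^{2N-2}W'$ and integrate. Near $R$ this gives
\begin{equation}\label{first}
\tfrac12(r^{N-1}W')^2=\int_0^{W}r(s)^{2N-2}|g(s)|\,ds .
\end{equation}
Suppose now that $f\in C^1$ and $f'(0)<0$. With $d=R-r$ and $q=2m/(m-1)$, it follows that near $R$
\begin{equation}\label{rates}
W\asymp d^{q},\qquad|W'|\asymp d^{q-1},\qquad\beta'(W)\asymp d^{-2},\qquad -g'(W)\asymp d^{-2}.
\end{equation}
In this case $g'$ is bounded above. Testing with $(W_1-W_2)_+$ then gives the maximum principle for small sets \cite{BN}:

\begin{itemize}
\item[(S)] Let $W_1,W_2$ be compactly supported stationary solutions. Let $\Sigma$ be $\R^N$, or a half-space with $W_1\le W_2$ on $\partial\Sigma$. If $\{W_1>W_2\}\cap\Sigma$ has sufficiently small measure, then it is empty.
\end{itemize}

The next lemma is essentially known \cite{CEF,SZ}. We recall the argument.

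\begin{lem}\label{lem:sym}
Let $f\in C^1$ and $f'(0)<0$. A compactly supported stationary solution $W\not\equiv0$ is of Type II.
\end{lem}

\begin{proof}
Since $|\nabla W|^2\le CW$, the restriction of $W$ to a component $O$ of $\{W>0\}$, extended by zero, is again a solution. So assume that $O=\{W>0\}$.

Fix a direction $e$. Let $W^\tau$ be the mirror image of $W$ in $\{x\cdot e=\tau\}$, and put $\Sigma_\tau=\{x\cdot e>\tau\}$. Let $\tau_0$ be the least number such that $W\le W^\tau$ in $\Sigma_\tau$ for all $\tau\ge\tau_0$. On each component of $O\cap\Sigma_{\tau_0}$, either $W<W^{\tau_0}$ or $W\equiv W^{\tau_0}$. If the inequality were strict on all components, (S) would allow us to decrease $\tau_0$. So equality holds on some component. Its closure together with the mirror image meets $O$ in a relatively open and closed set. Thus $W$ is symmetric about the plane.

As $e$ is arbitrary, $W$ is radial and nonincreasing about a point. Uniqueness for the ODE gives $W'<0$ on $(0,R)$. Finally, $g(W(0))>0$ bounds the heights from below, so there are finitely many components.
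\end{proof}

We also use the theorem of Li and Ni \cite{LN}. If $g_0\in C^1$ and $g_0'\le0$ near $0$, then a positive solution of $\Delta v+g_0(v)=0$ in $\R^N$ that tends to $0$ at infinity is radial about some point, with $v'<0$.

\section{Zero Number Argument and Convergence in One Variable}

In this section (a) or (b) holds. We regard $u$ as a function of one space variable $r$, with $r=x\in\R$ if $N=1$. The strategy comes from \cite{DM,LZ,Zh}. To avoid using regularity of the free boundaries, we choose comparison functions whose supports end at other points.

\subsection{Zero number properties}

\begin{lem}\label{lem:zero}
Let $u_1,u_2$ be continuous solutions on $[r_1,r_2]\times(t_1,t_2)$, with $r_1>0$ if $N\ge2$. Assume that they have no common zero and that they differ at $r=r_1$ and $r=r_2$. Then the number of zeros of $u_1^m-u_2^m$ is finite and nonincreasing in $t$. It drops strictly across any time at which there is a multiple zero.
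\end{lem}

\begin{proof}
At a time $t_0$ the zeros form a compact subset of $\{u_1>0,\,u_2>0\}$. Cover it by finitely many disjoint closed intervals in that set whose ends are not zeros. For $t$ near $t_0$ these intervals contain all the zeros. On each of them the difference solves a uniformly parabolic linear equation. The theorem of Angenent and Chen \cite{An,Ch}, in the form \cite[Proposition 3.1]{LZ}, gives the stated properties on each interval.
\end{proof}

In the radial case let $\psi_s$ solve $\Delta\psi+g(\psi)=0$ with $\psi_s(0)=s>0$, and let $[0,R(s))$ be its maximal interval of positivity. If $0\in P$, let $B_{R_\infty}$ be the component of $P$ containing $0$.

\begin{lem}\label{lem:sign}
\begin{enumerate}[{\rm (i)}]
\item Let $N=1$. For all $x_0\in P$ outside a countable set, $u_x(x_0,t)$ does not take both signs at arbitrarily large times.
\item Let $u$ be radial and $0\in P$. Unless $R(s)=R_\infty<\infty$, the function $w(0,t)-s$ does not take both signs at arbitrarily large times.
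\end{enumerate}
\end{lem}

\begin{proof}
Suppose that both signs occur at arbitrarily large times.

{\it Step 1. Choice of a comparison function.} We choose a solution $\tilde u$, an interval $J=(r_1,r_2)$ and a large time $T$ with two properties. First, $u-\tilde u$ changes sign finitely often in $J$ at time $T$. Second, either $r_2=\infty$, or $u\ne\tilde u$ at $r_2$ for all $t\ge T$.

In (ii) take $\tilde u=\beta(\psi_s)$ and $J=(0,\min\{R(s),R_\infty\})$. Take $T$ large with $w(0,T)\ne s$, and apply Lemma \ref{lem:zero} near $t=T$.

In (i) take $\tilde u(x,t)=u(2x_0-x,t)$, $r_1=x_0$, and a large rational $T$ with $u_x(x_0,T)\ne0$. Suppose first that $P$ is bounded. Exclude the midpoints of its components. After a reflection, the end of the component nearest to $x_0$ is the right one; call it $r_2$. For large $t$ we have $\tilde u>0$ on $\bar J$ and $u(r_2,t)=0$, so Lemma \ref{lem:zero} applies.

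Suppose next that $P=\R$. Then $\{u(\cdot,T)>0\}$ is an interval $(l_T,r_T)$ for large $T$. Exclude the midpoints of these intervals for rational $T$, and take $r_2=\infty$. We may assume $r_T-x_0<x_0-l_T$. Apply Lemma \ref{lem:zero} on $[x_0+\delta,r_T]$, for small $\delta$ and $t$ near $T$; if $u(r_T,t)$ is positive for $t>T$, it is still less than $\tilde u(r_T,t)$ by continuity. Beyond $r_T$ we have $u(\cdot,T)=0\le\tilde u$.

{\it Step 2. Nodal domains} (cf.\ \cite{Ma}). There are times $T<t_1<t_2<\cdots$ such that $u-\tilde u$ has the sign $(-1)^j$ just to the right of $r_1$ at time $t_j$. Let $C_j$ be the corresponding component of $\{u\ne\tilde u\}$ in $J\times[T,t_j]$. We claim that $C_j$ reaches $t=T$. This is clear if $C_j$ is unbounded or touches $r=r_2$. Suppose it does neither and does not reach $t=T$. In (ii) we regard $C_j$ as a radial set in $\R^N\times\R$.

If $u<\tilde u$ in $C_j$, consider $C_j\cap\{u^\ep<\tilde u\}$. As $u^\ep>u$, its closure avoids the points where $u=\tilde u$. On this closure both $u^\ep$ and $\tilde u$ are positive and classical. The maximum principle shows that the set is empty, and $\ep\to0$ gives a contradiction. If $u>\tilde u$ in $C_j$, exchange the roles of the two functions in (i). In (ii) both are then positive on $\overline{C_j}$, and the maximum principle applies directly.

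So each $C_j$ contains a path from $(r_1,t_j)$ to a point $(x_j,T)$. Consecutive paths are disjoint, so $x_1<x_2<\cdots$. This contradicts Step 1.
\end{proof}

\begin{lem}\label{lem:quasi1}
Every element of $\omega$ is stationary.
\end{lem}

\begin{proof}
By (P4) we may assume $P=\R^N$. For $N\ge2$, Lemma \ref{lem:sign}(ii) shows that $w(0,t)$ has a limit $s$. Let $V(r,t)$ be a limit of $w(r,t_n+t)$. Suppose that $V>0$ and $V_t\ne0$ at some point $(r_0,t_0)$, with $r_0>0$ if $N\ge2$.

Let $\psi$ be the solution of the stationary ODE that is tangent to $V(\cdot,t_0)$ at $r_0$, on its maximal interval of positivity. Since $V_t\ne0$, we may move $r_0$ slightly so that $\psi\not\equiv\psi_s$. For large $t$, $w-\psi$ has a strict sign near each end of the interval. Indeed, $w>0$ at an end where $\psi$ vanishes, and $w=0$ near an infinite end. At an end $r=0$ with $N\ge2$, $\psi$ has a limit in $[0,\infty]$, which can equal $s>0$ only if $\psi=\psi_s$. By Lemma \ref{lem:zero}, all zeros of $w-\psi$ are simple for large $t$.

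On the other hand, $(V-\psi)_{rr}\ne0$ at $(r_0,t_0)$ by the equation. So $V-\psi$ has a nondegenerate extremum near $r_0$, whose value changes sign at $t=t_0$. The same is true of $w(r,t_n+t)-\psi$, at a time near $t_0$, for large $n$. This produces a multiple zero, a contradiction.
\end{proof}

\subsection{General convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}, case {\rm (a)}]
Let $W\in\omega$ and $s=\max W$. The maximum is attained in $[-b,b]$. If $g(s)=0$, then $W\equiv s$. Otherwise $W$ is even about a maximum point. It cannot be periodic, by the monotonicity outside $[-b,b]$, so near that point it is a bump. The quantity $\frac12W'^2+G(W)$ is constant, and it tends to a critical value of $G$ at the end of the bump. If the bump has finite radius, $W$ has compact support by \eqref{cone}. On every component $W'^2=-2G(W)$, so the height is the first positive zero of $G$. Thus $W$ is a finite sum of translates of one bump.

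In all cases $G(s)$ is a critical value of $G$. The values of $s$ fill an interval, and by Sard's theorem $G$ is constant on it. If the interval were nontrivial, each interior point would be a constant solution. Once $\max w$ falls below such a constant it stays below, which is absurd. So $s$ is the same for all $W\in\omega$.

If $\omega$ is not a single point, it contains distinct elements arbitrarily close to each other. These have centers $z\ne z'$ between which their derivatives have opposite signs. This contradicts Lemma \ref{lem:sign}(i). When the limit is of Type II, the barrier \eqref{Phi} with $s_0=0$ also shows that $P$ is bounded, as in \cite{LZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, case {\rm (b)}]
Let $W\in\omega$ be nonconstant. The function $H=\frac12W'^2+G(W)$ decreases strictly where $W>0$, and it vanishes where $W=0$. So $\{r\ge0\mid W(r)>0\}$ has no bounded component other than one containing $0$. If $W$ had a positive local minimum, the decrease of $H$ would keep $W$ above that value at all larger radii, contrary to \eqref{cone}. Using \eqref{cone} once more at the zeros of $W$, we see that $W$ is a single bump centered at $0$. Thus every element of $\omega$ is determined by its value at $0$.

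It remains to show that $w(0,t)$ converges. If not, Lemma \ref{lem:sign}(ii) gives two different bumps with the same finite radius $R$. If $f\ge0$ near $0$, there is no bump of finite radius, by Hopf's lemma. If $f\le0$ near $0$, we argue in the spirit of \cite{PS}. Let $r_1(s),r_2(s)$ be the inverse functions, and put $y_j(s)=\int_{r_j(s)}^Rr^{1-N}dr$. By \eqref{first},
$$y_j'(s)=\Big(2\int_0^sr_j(\sigma)^{2N-2}|g(\sigma)|\,d\sigma\Big)^{-1/2}.$$
Hence $|y_1'-y_2'|\le Cy_1'\sup_{[0,s]}|y_1-y_2|$ for small $s$. Since $y_1'$ is integrable, $y_1=y_2$ near $0$. So the bumps coincide, a contradiction.
\end{proof}

\section{The Level at Infinity and Quasi-convergence}

From now on $f\in C^1$. Let $\gamma$ be given by \eqref{gamma}, and put $\bar w=\gamma^m$. If $\gamma>0$, then \eqref{cone} and finite propagation give:
\begin{equation}\label{large}
\mbox{for all }\varrho,\ep>0\mbox{ there are arbitrarily large }t\mbox{ with }w(\cdot,t)\ge\bar w-\ep\mbox{ in }B_\varrho .
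\end{equation}
This section follows the lines of \cite{AW,DP}. Its first two lemmas include $N=1$.

\begin{lem}\label{lem:level}
We have $\gamma\in\Gamma$ and $f'(\gamma)\le0$. If $N\ge2$ and $f'(\gamma)<0$, then
\begin{equation}\label{strict}
G(s)<G(\bar w)\qquad\mbox{for }0\le s<\bar w .
\end{equation}
\end{lem}

\begin{proof}
Let $\gamma=0$, and suppose $f(s)\ge\kappa s$ on $[0,\delta]$ for some $\kappa,\delta>0$. A small Barenblatt solution is then a subsolution, so $P=\R^N$. Take a large ball, far from the origin, in which $u\le\delta$ for all times. Let $\phi>0$ and $\lambda_1$ be its first Dirichlet eigenfunction and eigenvalue. Then
$$\frac d{dt}\int u\phi\ge(\kappa-\lambda_1\delta^{m-1})\int u\phi ,$$
so $\int u\phi$ is unbounded. This contradiction shows that $f'(0)\le0$.

Let $\gamma>0$. By \eqref{large}, suitable translates $w(x_n+x,t_n+t)$ with $|x_n|\to\infty$ converge to an entire solution $V\le\bar w$ with $V(\cdot,0)\equiv\bar w$. At $t=0$ we have $V_t=\Delta V=0$, so $f(\gamma)=0$.

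Suppose $G(s)>G(\bar w)$ for some $s<\bar w$. For small $\ep$, the largest maximizer $s_0$ of $G$ on $[0,\bar w+\ep]$ is less than $\bar w$, and $g(s_0)=0$. Use \eqref{Phi} with $s_1=\bar w+\ep$ and $\varrho$ large. We get $w\le\Phi(|x|-\varrho)$, hence $\bar w\le s_0$, a contradiction. So $\gamma\in\Gamma$, and this implies $f'(\gamma)\le0$.

Finally let $N\ge2$ and $f'(\gamma)<0$, and suppose \eqref{strict} fails. Let $s_0$ be the largest point of $[0,\bar w)$ with $G(s_0)=G(\bar w)$. Fix a small $\ep$ such that $G\le G(\bar w)$ on $[0,\bar w+\ep]$. For $r\ge\varrho$ put $\Psi(r)=\Phi(r-\varrho)$, with $s_1=\bar w-\ep$. For $r<\varrho$ continue $\Psi$ as a solution of the radial equation.

The function $H=\frac12\Psi'^2+G(\Psi)$ equals $G(\bar w)$ at $\varrho$, and $H'=-(N-1)\Psi'^2/r$ for $r<\varrho$. As $r$ decreases by a small fixed amount, $H$ gains at least $c/\varrho$. After that $|\Psi'|\ge\sqrt{2c/\varrho}$ as long as $\Psi\le\bar w+\ep$. So $\Psi$ reaches $\bar w+\ep$ at a radius $r_1\ge\varrho-C\sqrt\varrho$. For large $\varrho$, comparison in $\{|x|>r_1\}$ again gives $\bar w\le s_0$.
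\end{proof}

\begin{lem}\label{lem:loc}
Assume $f'(\gamma)<0$ and \eqref{strict}. If $\gamma=0$, then $P$ is bounded. If $\gamma>0$, there are $c,\nu>0$ such that, for large $t$ and $|x|\le3ct$,
\begin{equation}\label{exp}
|w-\bar w|+|\nabla w|+|D^2w|+|w_t|\le C(e^{-\nu|x|}+e^{-\nu t}).
\end{equation}
\end{lem}

\begin{proof}
For $\gamma=0$ use \eqref{Phi} with $s_0=0$. Let $\gamma>0$ and take $s_1<\bar w$ close to $\bar w$. Then $G(s_1)-G(s)\ge c_0(s_1-s)$ on $[0,s_1]$ for some $c_0>0$. For small $\kappa>0$, the relation
$$\tfrac12\Psi'^2=\int_\Psi^{s_1}\big(g(s)-\kappa-\kappa\beta'(s)\big)\,ds$$
therefore defines a function $\Psi$ that decreases from $s_1$ to $0$ on a bounded interval $[0,\ell]$. It has bounded slope and satisfies $\Psi''+g(\Psi)=\kappa+\kappa\beta'(\Psi)$. Extend it by $s_1$ to the left and by $0$ to the right. Then
\begin{equation}\label{sub}
\Psi(|x|-\varrho-5ct)
\end{equation}
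is a subsolution if $\varrho$ is large and $c$ is small. By \eqref{large} it lies below $w$ after a shift of time. So $w\ge s_1$ in $B_{4ct}$ for large $t$.

For large $r_0$ and $t$, in $\{r_0\le|x|\le4ct\}$ the function $y=w-\bar w$ thus solves
$$\beta'(w)y_t=\Delta y-a(x,t)y,\qquad a\ge a_0>0,\quad\beta'(w)\asymp1 .$$
For small $\nu$, $C(e^{-\nu|x|}+e^{\nu(|x|-4ct)})$ is a supersolution that dominates $|y|$. Interior estimates give \eqref{exp}, with a smaller $\nu$.
\end{proof}

Until the end of Section 5 we assume $N\ge2$ and $f'(\gamma)<0$. If $\gamma=0$, put $\chi\equiv1$. If $\gamma>0$, put $\chi(x,t)=\chi_0(|x|/ct)$, where $\chi_0$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By \eqref{exp}, all terms containing derivatives of $\chi$ below are $O(e^{-\nu t})$, after decreasing $\nu$.

\begin{lem}\label{lem:omega}
If $\gamma=0$, each element of $\omega$ is $0$ or of Type II. If $\gamma>0$, each element is $\bar w$ or of Type I with limit $\bar w$ at infinity.
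\end{lem}

\begin{proof}
For $\gamma=0$ use (P4) and Lemma \ref{lem:sym}. For $\gamma>0$, the energy
$$\int\chi\big(\tfrac12|\nabla w|^2+G(\bar w)-G(w)\big)\,dx$$
is bounded by \eqref{exp}. Its derivative is $-\int\chi u_tw_t+O(e^{-\nu t})$. So each $W\in\omega$ is stationary. It tends to $\bar w$ at infinity by \eqref{exp}, and $W\ge\bar w$ by \eqref{cone}. The strong maximum principle and \cite{LN} finish the proof.
\end{proof}

Fix $\lambda,\delta>0$ with $f'\le-\lambda$ on $[\gamma-2\delta,\gamma+2\delta]\cap[0,\infty)$, and put $\theta_0=\gamma+\delta$. Every bump occurring in $\omega$ rises above the level $u=\gamma+2\delta$. For large $t$, $w(\cdot,t)$ is uniformly close to some element of $\omega$ on ${\rm spt}\,\chi$, and $C^2$-close to it on $\{u\ge\theta_0\}$.

Hence, for $t\ge T_0$, the critical points of $w$ in $\{u\ge\theta_0\}$ are nondegenerate maxima, one near each center. By the implicit function theorem they form a fixed number $k\ge0$ of $C^1$ curves $z_i(t)$. Put
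$$s_i(t):=w(z_i(t),t),\qquad A(t):=\sum_i|\dot z_i(t)| .$$
A bump is determined by its height. So $u$ converges if all the $z_i$ and $s_i$ do.

\section{Convergence in Higher Dimensions}

\subsection{Limit velocities}
Define
$$M(t):=\limsup_{\tau\downarrow0}\frac1\tau\int\chi(x,t)\,|u(x,t+\tau)-u(x,t)|\,dx,\qquad M_0(t):=\int_{\{u\ge\theta_0\}}|u_t|\,dx .$$
By Lemma \ref{lem:BC} and \eqref{exp}, $M$ is bounded. Moreover $M_0\le M$, and $\chi(\Delta w+g(w))$ is a measure of total variation at most $M(t)$. Apply (P3) to $u(\cdot,t+\tau)$ and $u(\cdot,t)$, test with $\chi$, and let $\tau\to0$. Since $f'(u)\le-\lambda$ on ${\rm spt}\,\chi\cap\{u\le\theta_0\}$, we obtain
\begin{equation}\label{damp}
M(t)\le e^{-\lambda(t-s)}M(s)+C\int_s^te^{-\lambda(t-\tau)}\big(M_0(\tau)+e^{-\nu\tau}\big)\,d\tau,\qquad t\ge s\ge T_0 .
\end{equation}
Our normalizing factor is
$$D(t):=\int_{T_0}^\infty\frac{M(s)+e^{-\nu s}}{(1+(t-s)^2)^2}\,ds .$$
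Clearly $D(t)\ge C^{-1}t^{-4}$. Averaging \eqref{damp} over $s\in[t-1,t]$ gives
\begin{equation}\label{growth}
M(t+s)\le C(1+s^2)^2D(t)\qquad\mbox{for }t+s\ge T_0+1 .
\end{equation}
Since $M$ is bounded, we also have, with $C$ independent of $T$ and $T'$,
\begin{equation}\label{intD}
\int_T^{T'}D\,dt\le C+2\int_T^{T'}M\,dt .
\end{equation}

Let $W$ be a bump occurring in $\omega$, centered at $0$, of radius $R\le\infty$. Let $Z$ be the radial solution of $\Delta Z+g'(W)Z=0$ in $B_R$ with $Z(0)=1$. Call $Z$ {\it admissible} if $\int_{B_R}\beta'(W)|Z|<\infty$.

\begin{lem}\label{lem:liou}
Let $\zeta$ solve $\beta'(W)\zeta_t=\Delta\zeta+g'(W)\zeta$ in $B_R\times\R$, with
$$\int_{B_R}\beta'(W)|\zeta|\,dx\le C(1+t^2)^2 .$$
Then $\zeta=-a\cdot\nabla W+hZ$ for constants $a\in\R^N$ and $h\in\R$. If $h\ne0$, then $Z$ is admissible. An admissible $Z$ tends to $0$ as $r\to R$, and has no zero in $B_R\cap\{W\le\theta_0^m\}$.
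\end{lem}

\begin{proof}
Let $y(r,t)$ be the coefficient of $\zeta$ along a spherical harmonic of degree $\ell$. With $\lambda_\ell=\ell(\ell+N-2)$,
$$\beta'(W)y_t=y_{rr}+\frac{N-1}ry_r-\frac{\lambda_\ell}{r^2}y+g'(W)y .$$
Let $R<\infty$. By \eqref{rates}, this equation is uniformly parabolic on $\{d/2<R-r<3d/2\}$ after rescaling $r$ by $d$ and leaving $t$ unchanged. On that interval $\int|y|\,dr\le Cd^2$. Interior estimates give the first line below. For $R=\infty$ they give the second:
\begin{equation}\label{bd}
\begin{aligned}
&|y|+|y_t|\le Cd,\quad|y_r|\le C&&(R<\infty),\\
&|y|+|y_t|+|y_r|\le Cr^{1-N}&&(R=\infty,\ r\ge1).
\end{aligned}
\end{equation}
Here $C$ grows at most polynomially in $t$. Consequently
$$Q(t,s):=\int_0^R\beta'(W)\,y(r,t)\,y(r,s)\,r^{N-1}dr$$
is finite and of polynomial growth, and
$$Q_t-Q_s=\Big[r^{N-1}\big(y_r(r,t)y(r,s)-y(r,t)y_r(r,s)\big)\Big]_{r=0}^{r=R}=0 .$$
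So $Q(t,s)=Q_0(t+s)$ with $Q_0\ge0$. The Cauchy--Schwarz inequality gives $Q_0(t+s)^2\le Q_0(2t)Q_0(2s)$. Thus $Q_0$ vanishes identically or is log-convex. Polynomial growth on $\R$ forces it to be constant. Then $Q(t,t)-2Q(t,s)+Q(s,s)=0$, so $y$ does not depend on $t$.

For $\ell=0$, $y$ is a multiple of $Z$. For $\ell\ge1$ put $Y=-W'>0$. The Wronskian $X=r^{N-1}(y'Y-yY')$ satisfies $X'=(\lambda_\ell-\lambda_1)r^{N-3}yY$. It vanishes at $0$, and also at $R$, by \eqref{bd} and because $Y,Y'\to0$ there. For $\ell=1$ it follows that $y$ is a multiple of $Y$. Let $\ell\ge2$, and suppose $y>0$ on a nodal interval $(r_1,r_2)$. Then $X(r_1)\ge0\ge X(r_2)$ while $X'>0$, which is impossible. So $y=0$.

The last assertion follows from \eqref{bd} and the maximum principle, since $g'(W)<0$ in that region.
\end{proof}

Take any $t_n\to\infty$ and any numbers $E_n\ge D(t_n)$. Along a subsequence, $w(\cdot,t_n+t)$ converges to some $\mathcal W\in\omega$, with bumps $W_i$, centers $z_i$ and radii $R_i$. The function $w_t$ solves
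$$\beta'(w)(w_t)_t=\Delta w_t+\big(g'(w)-\beta''(w)w_t\big)w_t$$
where $w>0$. By \eqref{growth} and interior $L^p$ estimates, a subsequence of $w_t(\cdot,t_n+t)/E_n$ converges, with its spatial gradient, locally uniformly in $B_{R_i}(z_i)\times\R$. The limit satisfies the hypotheses of Lemma \ref{lem:liou}. Since $\dot s_i=w_t$ and $\dot z_i=-(D^2w)^{-1}\nabla w_t$ at $z_i(t)$, we get
\begin{equation}\label{vel}
\frac{w_t(\cdot,t_n)}{E_n}\to-a_i\cdot\nabla W_i+h_iZ_i,\qquad\frac{\dot z_i(t_n)}{E_n}\to a_i,\qquad\frac{\dot s_i(t_n)}{E_n}\to h_i .
\end{equation}
We call $a_i,h_i$ the {\it limit velocities}. An inequality satisfied by the limit velocities of all sequences holds for the true velocities with an error $o(D(t))$. For example, by the compactness of $\omega$,
\begin{equation}\label{core}
M_0\le C\Big(A+\sum_i|\dot s_i|\Big)+o(D)\qquad\mbox{as }t\to\infty .
\end{equation}

\subsection{Interaction of the bumps}
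Fix a sequence as in \eqref{vel} and a small $\eta>0$. In this subsection $C$ is independent of $n$ and $\eta$, and $o(1)$ refers to $n\to\infty$ with $\eta$ fixed. Define $r_i$ by $W_i(r_i)=\bar w+\eta$, and put $p_i=|W_i'(r_i)|$ and $p=\max_ip_i$. Let $K_i$ be the closed ball with center $z_i(t_n)$ and radius $r_i$. Let $\n$ be its outer normal, and put $\Omega=\R^N\setminus\bigcup_iK_i$.

Write $w$ for $\bar w+\chi\,(w-\bar w)$ at time $t_n$. Then $F:=\Delta w+g(w)$ is a measure of total variation at most $CE_n$, and $F=u_t$ on each $K_i$.

The function $g$ decreases near $\bar w$. Minimizing a convex functional therefore gives unique solutions $v$ and $v_i$, with values near $\bar w$ and tending to $\bar w$ at infinity, of
\begin{align*}
&\Delta v+g(v)=0\ \mbox{ in }\Omega,&&v=w\ \mbox{ on }\partial\Omega,\\
&\Delta v_i+g(v_i)=0\ \mbox{ in }\R^N\setminus K_i,&&v_i=w\ \mbox{ on }\partial K_i .
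\end{align*}
They are $C^2$ up to the boundary. If $\gamma>0$, then $k\le1$, $v=v_1$, and the decay is exponential. If $\gamma=0$, they have compact support. By the maximum principle $v\to\mathcal W$ and $v_i\to W_i$ uniformly, so
\begin{equation}\label{grad}
\nabla w,\ \nabla v,\ \nabla v_i=-p_i\n+o(1)\qquad\mbox{on }\partial K_i .
\end{equation}
For large $n$, the barrier \eqref{Phi} shows that $v_i$ vanishes near $K_j$ when $j\ne i$. Hence $v\ge v_i$. On $\partial K_i$ put
$$\mu_i:=\partial_\n(v-v_i)\ge0,\qquad e_i:=\partial_\n(w-v).$$
Kato's inequality gives $\Delta|w-v|\ge-|F|$ in $\Omega$. Integrating it, and writing $\|\cdot\|$ for the norm of $L^1(\partial K_i)$, we find
\begin{equation}\label{err}
\sum_i\|e_i\|\le CE_n .
\end{equation}
Finally, set
$$\bar\mu_i:=\limsup_{n\to\infty}\frac{\|\mu_i\|}{E_n},\qquad\ms_i:=\frac1N\int\beta'(W_i)|\nabla W_i|^2\,dx\in(0,\infty).$$

\begin{lem}\label{lem:virial}
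If $\gamma>0$, then $a_1=0$ and $\mu_1=0$. If $\gamma=0$, then
\begin{equation}\label{virial}
\sum_i\ms_i\,a_i\cdot z_i\le-\frac12\sum_iR_i\ms_i|a_i| ,
\end{equation}
and $\bar\mu_i<\infty$ for small $\eta$. If all $a_j$ vanish, then $\bar\mu_i\le C$, uniformly for small $\eta$.
\end{lem}

\begin{proof}
{\it Step 1. The force on a bump.} The tensor
$$\T(v):=\nabla v\otimes\nabla v-\big(\tfrac12|\nabla v|^2-G(v)+G(\bar w)\big)I$$
satisfies ${\rm div}\,\T(v)=(\Delta v+g(v))\nabla v$. If $v=\tilde v$ on a sphere, then on that sphere
\begin{equation}\label{jump}
(\T(v)-\T(\tilde v))\n=\partial_\n(v-\tilde v)\,\frac{\nabla v+\nabla\tilde v}2 .
\end{equation}
Integrating over the exterior of $K_i$ gives $\int_{\partial K_i}\T(v_i)\n=0$. Hence
$$\int_{K_i}u_t\nabla w=\int_{\partial K_i}\T(w)\n=\int_{\partial K_i}(\mu_i+e_i)\frac{\nabla w+\nabla v_i}2 .$$
Let $\ms_i^\eta$ be the integral defining $\ms_i$, restricted to the ball of radius $r_i$. By \eqref{vel}, \eqref{grad} and \eqref{err},
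\begin{equation}\label{force}
p_i\int_{\partial K_i}\mu_i\n=E_n\big(\ms_i^\eta a_i+O(p)\big)+o(1)\,(E_n+\|\mu_i\|).
\end{equation}
If $\gamma>0$, then $\mu_1=0$, and letting $\eta\to0$ gives $a_1=0$. From now on $\gamma=0$.

{\it Step 2. The interaction energy is small.} Put $\varphi=-g$ and $L=\sum_i\int_{\partial K_i}w\mu_i$, so that $L\le2\eta\sum_i\|\mu_i\|$. We claim that
\begin{equation}\label{inter}
\Big|\int_\Omega\Big({\rm tr}\,\T(v)-\sum_i{\rm tr}\,\T(v_i)\Big)\Big|\le CL .
\end{equation}
Since $s\varphi'(s)/\varphi(s)\to1/m$ as $s\to0$, there is $\vartheta<1$ with $0<s\varphi'\le\vartheta\varphi$ near $0$. Thus $\varphi(s)/s$ decreases, and
$$\varphi(s)t-\varphi(t)s\ge(1-\vartheta)\varphi(s)(t-s)\qquad\mbox{for small }0\le s\le t .$$
Green's formula, used as in \cite{BO}, gives $\int_\Omega(\varphi(v_i)v-\varphi(v)v_i)=\int_{\partial K_i}w\mu_i$. Therefore
\begin{equation}\label{I1}
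\sum_i\int_\Omega\varphi(v_i)(v-v_i)\le CL .
\end{equation}
As $\varphi$ is subadditive, $\sum_iv_i$ is a subsolution with the same boundary values as $v$. So $\xi:=v-\sum_iv_i\ge0$. Testing $\Delta\xi=\varphi(v)-\sum_i\varphi(v_i)$ with $\xi$ gives
\begin{equation}\label{I2}
\int_\Omega\varphi(v)\xi\le\sum_i\int_\Omega\varphi(v_i)\xi\le CL .
\end{equation}

Let $\Theta(s)$ be $s\varphi(s)$ or $-G(s)$. Then $0\le\Theta\le s\varphi$ and $0\le\Theta'\le2\varphi$. Consider a point where, say, $v_1$ is the largest of the $v_i$. For $j\ne1$ we have $v\ge2v_j$, and hence
$$\varphi(v_j)v_j\le\varphi(v_j)(v-v_j),\qquad\varphi(v)v_j\le\varphi(v_j)v\le2\varphi(v_j)(v-v_j).$$
It follows that
$$\Big|\Theta(v)-\sum_j\Theta(v_j)\Big|\le2\varphi(v)(v-v_1)+\sum_{j\ne1}\varphi(v_j)v_j\le2\varphi(v)\xi+5\sum_j\varphi(v_j)(v-v_j).$$
By \eqref{I1} and \eqref{I2}, the integral of the left side is at most $CL$. Next, test each equation with its own solution and subtract:
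$$\int_\Omega\Big(|\nabla v|^2-\sum_i|\nabla v_i|^2\Big)+\int_\Omega\Big(v\varphi(v)-\sum_iv_i\varphi(v_i)\Big)=-L .$$
So the first integral is also $O(L)$. Since ${\rm tr}\,\T(v)=(1-\frac N2)|\nabla v|^2+NG(v)$, this proves \eqref{inter}.

{\it Step 3. Pohozaev's identity.} Integrate ${\rm div}(\T x)={\rm tr}\,\T$ for $v$ and for each $v_i$, and subtract. By \eqref{jump} and \eqref{inter},
$$\Big|\sum_i\int_{\partial K_i}\mu_i\;x\cdot\frac{\nabla v+\nabla v_i}2\Big|\le C\eta\sum_i\|\mu_i\| .$$
On $\partial K_i$ we have $x=z_i+r_i\n+o(1)$. With \eqref{grad} this yields
$$\Big|\sum_ip_i\Big(r_i\|\mu_i\|+z_i\cdot\int_{\partial K_i}\mu_i\n\Big)\Big|\le(C\eta+o(1))\sum_i\|\mu_i\| .$$
By \eqref{rates}, $p_i\asymp\eta^{(m+1)/(2m)}$, so $\eta/p_i\to0$. For small $\eta$ the right side can thus be absorbed. Inserting \eqref{force}, we see that $\|\mu_i\|/E_n$ is bounded. Along a subsequence where these ratios converge, to $\bar\mu_i$ say,
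$$\frac12\sum_ip_ir_i\bar\mu_i\le-\sum_i\ms_i^\eta a_i\cdot z_i+Cp,\qquad\ms_i^\eta|a_i|\le p_i\bar\mu_i+Cp .$$
Combining the two inequalities and letting $\eta\to0$ gives \eqref{virial}. The first one, with $p_i\asymp p$, gives the last assertion.
\end{proof}

\subsection{Motion of the heights}
Let $[\alpha_i,\alpha_i']$ be the set of limit points of $s_i(t)$. Each number in it is the height of a bump occurring in $\omega$. These bumps depend continuously on the height, by compactness and uniqueness.

\begin{lem}\label{lem:height}
\begin{enumerate}[{\rm (i)}]
\item Let $t_n,t_n'\to\infty$ with $s_i(t_n)=s_i(t_n')$, and let $E_n=D(t_n)+D(t_n')$. If the limit velocities satisfy $a_j=a_j'=0$ for all $j$, then $h_i=h_i'$.
\item If $s_i(t_n)\in[\alpha_i,\alpha_i']$ for all $n$, then $h_iZ_i\ge0$ in $\{0<W_i\le\theta_0^m\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Drop the index $i$. In (i) both sequences have the same limit bump $W$. If $Z$ is not admissible, then $h=h'=0$. So assume that it is.

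Fix a small $\eta$. Let $\tilde w_n$ equal $w$ in $K_i$ and $v_i$ outside, translated so that $z_i(t_n)$ becomes the origin. With $K=\bar B_r$ and $r=r_i$,
$$\Delta\tilde w_n+g(\tilde w_n)=u_t1_K-(\mu+e)\,dS|_{\partial K}=:F_n .$$
In (i) define $\tilde w_n'$ and $F_n'$ in the same way at time $t_n'$. In (ii) let $\tilde w_n'$ be the bump of height $s_i(t_n)$, so that $F_n'=0$ and $h'=\bar\mu'=0$. By Lemma \ref{lem:virial} and \eqref{err}, $F_n-F_n'$ has total variation $O(E_n)$.

The function $y_n=\tilde w_n-\tilde w_n'$ vanishes at $0$ together with its gradient. Put $Y_n=\|y_n\|_{L^1(K)}+E_n$. Kato's inequality and $f'\le-\lambda$ outside $K$ give
$$\lambda\int_{\R^N\setminus K}|\beta(\tilde w_n)-\beta(\tilde w_n')|\le\int_{\R^N\setminus K}|g(\tilde w_n)-g(\tilde w_n')|=O(Y_n).$$
So $y_n/Y_n$ is bounded in $L^1$, and its Laplacian is bounded as a measure. A subsequence converges to some $y$ in $L^1_{loc}$, and in $C^1$ near $0$. We may also assume that $E_n/Y_n\to\tau$ and $(F_n-F_n')/E_n\rightharpoonup\bar F$. Then
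$$\Delta y+g'(W)y=\tau\bar F\ \mbox{ in }B_R,\qquad\int_{B_R}\beta'(W)|y|<\infty,\qquad y(0)=0,\quad\nabla y(0)=0 .$$
If $\tau=0$, then $\|y\|_{L^1(K)}=1$, whereas Lemma \ref{lem:liou} gives $y=0$. Hence $\tau>0$.

Multiply the equation by $Z$ and integrate. Both $Z$ and the spherical mean of $y$ satisfy \eqref{bd} near $R$, so there is no boundary term. Thus $\int Z\,d\bar F=0$. Passing to a subsequence along which $\|\mu\|/E_n\to\bar\mu$ and $\|\mu'\|/E_n\to\bar\mu'$, we get
$$(h-h')\int_K\beta'(W)Z^2=Z(r)\big(\bar\mu-\bar\mu'+O(1)\big).$$
By \eqref{err}, the term $O(1)$ is uniform in $\eta$. As $\eta\to0$, $Z(r)$ tends to $0$ and keeps its sign. In (i), $\bar\mu$ and $\bar\mu'$ are uniformly bounded by Lemma \ref{lem:virial}, so $h=h'$. In (ii), $\bar\mu\ge0=\bar\mu'$, so $hZ\ge0$.
\end{proof}

\subsection{Finite length}
Below, time integrals are over $[T,T']$, and all constants are independent of $T'$.

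\begin{lem}\label{lem:centers}
For each $\ep>0$ and all large $T$, $\int A\le C+\ep\int D$.
\end{lem}

\begin{proof}
If $\gamma>0$, then $A=o(D)$ by Lemma \ref{lem:virial}. Let $\gamma=0$. For $s\in[\alpha_i,\alpha_i']$, let $\varrho(s)$ be the radius at which the bump of height $s$ equals $\theta_0^m$. This function is $C^1$, with $\varrho'=Z(\varrho)/|W'(\varrho)|$. It is injective, since two bumps with the same $\varrho$ agree outside $B_\varrho$ by the maximum principle, and then everywhere.

Let $\sigma_i(t)$ be the value of $\varrho$ at the point of $[\alpha_i,\alpha_i']$ nearest to $s_i(t)$. By Lemma \ref{lem:height}(ii), $\dot\sigma_i\ge-o(D)$ almost everywhere. As $\sigma_i$ is bounded,
\begin{equation}\label{sig}
\int|\dot\sigma_i|\le C+o(1)\int D\qquad(T\to\infty).
\end{equation}

Testing the stationary equation with $U_i=\beta(W_i)$ gives $N\ms_i=\int f(U_i)U_i$. So $\ms_i$ is a continuous function of $\varrho$. Choose $c_0>0$ with $R_i\ms_i\ge4c_0$ throughout $\omega$. Choose $C^1$ functions $\tilde\ms_i$ of $\varrho$ with $|\tilde\ms_i-\ms_i|\le c_0/b$. Since the limit centers lie in $\bar B_b$, \eqref{virial} gives
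$$\frac d{dt}\,\frac12\sum_i\tilde\ms_i(\sigma_i)|z_i|^2\le-c_0A+C\sum_i|\dot\sigma_i|+o(D).$$
Integrate and use \eqref{sig}.
\end{proof}

\begin{lem}\label{lem:var}
For each $\ep>0$ there is $C_\ep$ such that, for all large $T$,
$$\int|\dot s_i|\le C+2\int(C_\ep A+\ep D).$$
\end{lem}

\begin{proof}
We claim that $C_\ep$ and $T$ can be chosen so that, with $\Lambda=C_\ep A+\ep D$,
\begin{equation}\label{cross}
|\dot s_i(t)-\dot s_i(t')|\le\Lambda(t)+\Lambda(t')\qquad\mbox{if }t,t'\ge T\mbox{ and }s_i(t)=s_i(t').
\end{equation}
Otherwise \eqref{cross} fails with $C_\ep=T=n$ at some times $t_n,t_n'$. Its left side is $O(D(t_n)+D(t_n'))$ by \eqref{vel}. So the limit velocities satisfy $a_j=a_j'=0$ and $|h_i-h_i'|\ge\ep$. This contradicts Lemma \ref{lem:height}(i).

For almost every $s$, the function $s_i$ takes the value $s$ a finite number $n(s)$ of times in $[T,T']$, crossing it alternately upward and downward. Call a crossing slow if $|\dot s_i|\le\Lambda$ there, and let $n_0(s)$ be the number of slow crossings. By \eqref{cross}, of two consecutive crossings at least one is slow. So $n(s)\le1+2n_0(s)$. The area formula gives
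$$\int|\dot s_i|\,dt=\int n(s)\,ds\le{\rm osc}\,s_i+2\int_{\{|\dot s_i|\le\Lambda\}}|\dot s_i|\,dt\le C+2\int\Lambda\,dt .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level} and of Theorem \ref{thm:main}, case {\rm (c)}]
The assertions on $\gamma$ and on the supports are in Lemmas \ref{lem:level} and \ref{lem:loc}. Assume $f'(\gamma)<0$. Integrating \eqref{damp} and using \eqref{core}, we get, for large $T$,
$$\int M\le C+C_1\int\Big(A+\sum_i|\dot s_i|\Big)+\frac1{12}\int D .$$
Apply Lemma \ref{lem:var} with $2kC_1\ep\le1/12$. Then apply Lemma \ref{lem:centers} with a parameter so small that the terms containing $A$ contribute at most $C+\frac1{12}\int D$. Together with \eqref{intD}, this gives
$$\int_T^{T'}M\le C+\frac14\int_T^{T'}D\le C+\frac12\int_T^{T'}M .$$
Hence $M$ is integrable on $(T,\infty)$, and so is $D$. For $\gamma=0$ this is the finite length in $L^1$. Since $A+\sum_i|\dot s_i|=O(D)$, all $z_i(t)$ and $s_i(t)$ converge. So $\omega$ is a single point, described by Lemma \ref{lem:omega}. The uniformity of the convergence follows from Lemma \ref{lem:loc}. Under (c), Lemma \ref{lem:level} gives $f'(\gamma)<0$ for every bounded solution.
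\end{proof}

\section{Bistable RPME}

\begin{proof}[Proof of Theorem \ref{thm:bi}]
{\it Step 1. Trichotomy.} The solutions are bounded and $\Gamma=\{0,1\}$. Both zeros are nondegenerate and satisfy \eqref{strict}. If $\gamma=1$, then $u\to1$ by \eqref{exp}, \eqref{cone} and $\limsup_{t\to\infty}\|u\|_\infty\le1$. If $\gamma=0$, the supports are bounded. By Theorem \ref{thm:main} the limit is then $0$ or of Type II.

Vanishing occurs exactly when $\|u(\cdot,t)\|_\infty<\theta$ for some $t$. Spreading occurs exactly when, at some time, $w$ strictly exceeds the initial profile of \eqref{sub} on its support. Both conditions are open in $\sigma$, by (P1) and (P3). Comparison now gives (i)--(iii).

{\it Step 2. Ordered limits share a bump.} Suppose $\sigma_1<\sigma_2$ both lie in $[\sigma_*,\sigma^*]$. Let $u_1\le u_2$ be the solutions, and let $\mathcal W_1\le\mathcal W_2$ be the limits of $w_1,w_2$. Take a bump $W$ of $\mathcal W_1$, positive in a ball $B$. Slide it in a direction $e$, and let $\tau_0$ be the largest number such that $W(\cdot-\tau e)\le\mathcal W_2$ for $0\le\tau\le\tau_0$.

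By (S), the inequality at $\tau_0$ cannot be strict throughout $B+\tau_0e$. By the strong maximum principle it is an equality there. So $\mathcal W_2$ vanishes on $\partial B+\tau_0e$. This is incompatible with the inequality for slightly smaller $\tau$, unless $\tau_0=0$. Hence $\mathcal W_2=W$ in $B$.

{\it Step 3. Instability.} The form $\int(|\nabla\phi|^2-g'(W)\phi^2)$ is negative for some $\phi\in C_c^\infty(B)$. Indeed, by \eqref{rates} the function $(\partial_1W)_+$ is a limit of test functions for this form, and the form vanishes on it. If the form were nonnegative, this function would solve the linearized equation in $B$. That is impossible, since it vanishes on half of $B$.

So on a slightly smaller ball $B'$ there is a Dirichlet eigenfunction $\phi>0$ with $\Delta\phi+g'(W)\phi=\kappa\phi$ and $\kappa>0$. For large $t$ and some $\kappa'>0$,
$$\frac d{dt}\int_{B'}(u_2-u_1)\phi\ge\frac\kappa2\int_{B'}(w_2-w_1)\phi\ge\kappa'\int_{B'}(u_2-u_1)\phi .$$
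As the solutions are bounded, $u_1=u_2>0$ in $B'$ at some large time $t_0$.

{\it Step 4. Connected data.} Let $O$ be a component of $\{u_2(\cdot,t_0)>0\}$. By Lemma \ref{lem:BC}, $u_2=0$ on $\partial O\times(0,t_0]$. Test the equation with $(w_2-\ep)_+1_O$ and let $\ep\to0$. This gives
$$\int_Ou_2^{m+1}(x,t_0)\,dx\le e^{Ct_0}\int_O\phi_{\sigma_2}^{m+1}\,dx .$$
So $O$ meets $\{\phi_{\sigma_2}>0\}$. If the latter set is connected, then $\{u_2(\cdot,t_0)>0\}$ is connected too. By Step 3 and the strong maximum principle, $u_1(\cdot,t_0)\equiv u_2(\cdot,t_0)$. Apply the same principle backward in time along each segment $\{x\}\times(0,t_0]$ with $\phi_{\sigma_2}(x)>0$. We obtain $\phi_{\sigma_1}\equiv\phi_{\sigma_2}$, a contradiction. Hence $\sigma_*=\sigma^*$.

{\it Step 5. Disconnected data.} Step 1, applied to a family that contains spreading data, shows that a bump $U$ of finite radius $R$ exists. Take $|x_0|>2R$ and put
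$$\phi_\sigma=\min\{\sigma,1\}\,U+\frac{\theta\sigma}{2(1+\sigma)U(0)}\,U(\cdot-x_0).$$
The two parts evolve separately, below $U$ and $U(\cdot-x_0)$ respectively, and their free boundaries never move. The second part is less than $\theta$, so it tends to $0$. Thus $u_\sigma\to U$ for every $\sigma\ge1$, and $\sigma_*\le1<\sigma^*=\infty$.
\end{proof}

\end{document}
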